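\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\begin{document}
\title[Freeness of patterned matrices]{Necessary and sufficient conditions for asymptotic freeness of patterned random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Basu, Bose, Ganguly and Hazra proved that Wigner matrices converge jointly with, and become free of, Toeplitz, Hankel and circulant matrices. We find all patterns that share this behaviour against every partner. Among patterns with boundedly many repetitions per row, a matrix is asymptotically free of every independent convergent patterned matrix if and only if its link function has no approximate symmetry. For a prescribed partner family, joint convergence to a free semicircular limit is decided by moments containing the given matrices at most eight times, and eight is optimal. We also give an exact criterion for freeness when the marginal limits are arbitrary.
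\end{abstract}
\maketitle

\section{Introduction}

A \textit{non-commutative probability space} consists of a unital complex algebra and a linear functional $\varphi$ on it with $\varphi(1)=1$. For $n\times n$ random matrices the natural functional is $\varphi_n=\E\tr$, where $\tr=n^{-1}\Tr$. A family of such matrices \textit{converges jointly} if $\varphi_n$ of every monomial in the family has a limit. Subalgebras are \textit{free} if $\varphi$ vanishes on every product of centered elements in which neighbouring factors come from different subalgebras. Families of matrices are \textit{asymptotically free} if they converge jointly and their limits are free.

Voiculescu \cite{V} discovered that independent Gaussian Wigner matrices are asymptotically free, and Dykema \cite{D} treated non-Gaussian entries. Wigner matrices are also asymptotically free of jointly convergent deterministic matrices of bounded norm \cite[Theorem 5.4.5]{AGZ}.

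In a \textit{patterned matrix} the same random variable may occupy many cells. The spectra of the Toeplitz, Hankel, Reverse Circulant and Symmetric Circulant matrices were studied by Bryc, Dembo and Jiang \cite{BDJ} and Bose and Sen \cite{BS}, among others. Bose, Hazra and Saha \cite{BHS} proved joint convergence for copies of one pattern. Basu, Bose, Ganguly and Hazra \cite{BBGH} considered several patterns with Property B, which bounds the number of repetitions within a row. Their Theorem 3.1 gives joint convergence under the hypothesis that infinitely many normalized circuit counts converge. They verified this hypothesis for pairs of the five classical patterns, and their Theorem 3.4 shows that Wigner matrices become free of each of the other four. For later work on the classical patterns see Adhikari, Bose and Maurya \cite{ABM} and Bose and Vishwakarma \cite{BV}.

For more general dependence, several sufficient conditions are available. Schenker and Schulz-Baldes \cite{SSB} obtained the semicircle law, and freeness from diagonal matrices, when the dependence is sparse. Tropp \cite{T} controlled crossings in Gaussian moments by an alignment parameter, which is a supremum over triples of unitary matrices. Bandeira, Boedihardjo and van Handel \cite{BBvH} proved that independent centered Gaussian matrices with $\E X^2=I$ converge to a free semicircular family if $v(X)\to0$. Here $v(X)^2$ is the norm of the covariance matrix of the entries. Brailovskaya and van Handel \cite{BvH} extended that theory beyond Gaussian matrices. The condition $v(X)\to0$ excludes every pattern with $O(n)$ independent entries. Yet Banerjee and Talukdar \cite{BT} recently obtained the semicircle law from $n$ variables placed by random permutations.

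The conditions in this article are both necessary and sufficient. Theorem \ref{t:crit} decides when given matrices converge to a semicircular family free of an arbitrary independent family. Theorem \ref{t:rigid} strengthens Theorem 3.4 of \cite{BBGH} on both sides. The four partner patterns are replaced by all convergent families with Property B, and the Wigner pattern by all \textit{rigid} patterns. No other pattern has this property. Joint convergence is part of the conclusion, and there are explicit rigid patterns with fewer than $4n$ independent entries.

Theorem \ref{t:gen} characterizes freeness without assuming that any limit is semicircular. It implies that arbitrarily permuted classical patterns are jointly free as soon as they are pairwise free. Theorem \ref{t:weak} gives a spectral criterion which needs neither Property B nor moments above the second. For sums, Proposition \ref{p:eight} reduces joint convergence to a free semicircular family to the convergence of one number, an eighth moment. Proposition \ref{p:sharp} shows that lower moments do not suffice, and that no finite set of moments decides freeness in general. We do not classify the limits which are not free.

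The idea of estimating one crossing uniformly in the matrices surrounding it comes from \cite{T,BBvH}. Our main step, Lemma \ref{l:cross}, bounds a suitably chosen crossing by a quantity which is itself a mixed moment. This is what makes the resulting condition necessary. The lemma uses Cauchy--Schwarz twice, in the manner of the four-cycle test for quasirandom graphs of Chung, Graham and Wilson \cite{CGW}. Proposition \ref{p:eight} resembles in form the fourth moment theorem of Kemp, Nourdin, Peccati and Speicher \cite{KNPS}.

Section \ref{s:def} fixes the notation, Section \ref{s:main} states the results, and Section \ref{s:proof} contains the proofs.

\section{Basic definitions and notation}\label{s:def}

\subsection{Link functions, coefficient matrices and assumptions}
All matrices are real and $n\times n$, and the dependence on $n$ is not displayed. We write $\|M\|$ for the operator norm and $\|M\|_p=(\E\tr|M|^p)^{1/p}$. A sequence of random matrices is \textit{tame} if $\sup_n\|M\|_p<\infty$ for each $p<\infty$. By H\"older's inequality, products of tame sequences are tame.

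Fix $h$ \textit{colors}. For each color $j$ let $(A^j_a)_a$ be finitely many deterministic symmetric matrices, and put
\begin{equation}\label{e:model}
X^j_t=\sum_a\xi^j_{t,a}A^j_a\quad(t\ge1),\qquad
\Phi_j(M)=\sum_aA^j_aMA^j_a,\qquad \Sigma_j=\Phi_j(I).
\end{equation}
The \textit{inputs} $\xi^j_{t,a}$ are real and independent, with mean $0$ and variance $1$, and their laws do not depend on $t$. The $X^j_t$ are the \textit{copies} of color $j$. Write $\cX^j=(X_t^j)_{t\geq1}$ and $\cX=(\cX^1,\dots,\cX^h)$.

A \textit{link function} is a symmetric function $L$ on $[n]^2$, where $[n]=\{1,\dots,n\}$. Its values are called \textit{labels}. The scaled patterned matrix with link $L$ is the case
$A_a(x,y)=n^{-1/2}\mathbf 1\{L(x,y)=a\}$ of \eqref{e:model}. Different colors may have the same link. We use the following assumptions.
\begin{enumerate}
\item[(A1)] The matrices are patterned and have \textit{Property B}: a label occurs at most $\Delta$ times in a row, with $\Delta$ independent of $n$.
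\item[(A1$'$)] $\sup_n\|\Sigma_j\|<\infty$ for each $j$.
\item[(A2)] For each $k$, the $k$-th absolute moments of the inputs are uniformly bounded.
\end{enumerate}
For any pattern, $\Sigma_j$ has nonnegative entries and unit diagonal. Under (A1), row sums give $\|\Sigma_j\|\le\Delta$ and $\|A^j_a\|\le\Delta/\sqrt n$. Hence (A1) implies both (A1$'$) and
\begin{equation}\label{e:lind}
\sum_a\tr|A^j_a|^3\to0\qquad(1\le j\le h).
\end{equation}

\subsection{Pairings and three known facts}
Let $\pi$ be a pairing of $[k]$, and let the colors $j_1,\dots,j_k$ be constant on its pairs. For random matrices $U_1,\dots,U_k$ independent of the inputs, put
\begin{equation}\label{e:T}
T_\pi=\sum_{\substack{a_1,\dots,a_k\\ \text{constant on pairs}}}\varphi_n\big(A^{j_1}_{a_1}U_1\cdots A^{j_k}_{a_k}U_k\big).
\end{equation}
Equivalently, $T_\pi$ is the moment obtained by placing a fresh copy at the two positions of each pair.

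The first fact is the moment formula for freeness \cite[Theorem 14.4]{NS}. A family $(s_e)$ is a free standard semicircular family, free of a unital algebra $\mathcal B$ in a tracial space, if and only if
\begin{equation}\label{e:free}
\varphi(s_{e_1}u_1\cdots s_{e_k}u_k)=\sum_\pi F_\pi(u_1,\dots,u_k)\qquad(u_r\in\mathcal B).
\end{equation}
The sum runs over pairings which join only equal $e$'s. If $\pi$ has a crossing, then $F_\pi=0$. Otherwise $F_\pi$ is computed by repeatedly replacing a string $sus$, whose two $s$'s are paired, by the scalar $\varphi(u)$, and applying $\varphi$ to what remains.

The second is the non-commutative Khintchine inequality \cite[\S9.8]{P}. For independent uniform signs $\zeta_a$ and deterministic symmetric $H_a$,
\begin{equation}\label{e:nck}
\Big\|\sum_a\zeta_aH_a\Big\|_p\le C_p\Big\|\sum_aH_a^2\Big\|^{1/2}\qquad(p<\infty).
\end{equation}

The third is established in the proof of \cite[Theorem 3.1(3)]{BBGH}, using only (A1) and (A2). For a monomial $q$ in independent matrices satisfying these assumptions,
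\begin{equation}\label{e:conc}
\E(\tr q-\varphi_n(q))^4=O(n^{-2}).
\end{equation}

\section{Main results}\label{s:main}

Let $\cY$ be a jointly convergent family of symmetric random matrices, independent of $\cX$. It may be deterministic or empty, and its norms need not be bounded. For a monomial $U$ in $\cY$, including $U=I$, put $\varphi(U)=\lim\varphi_n(U)$. We say that $\cX$ is \textit{asymptotically semicircular and free of $\cY$} if $(\cX,\cY)$ converges jointly and the limit of $\cX$ is a free standard semicircular family, free of the limit of $\cY$.

For a random matrix $U$ define
\[
\kappa_{ij}(U)=\sum_{b,c}\big\|\Phi_i(UA^j_bA^j_cU^*)\big\|_2^2 .
\]
Let $X,X'$ of color $i$ and $Z,Z'$ of color $j$ be four distinct copies, independent of $U$. Then
\begin{equation}\label{e:kappa}
\kappa_{ij}(U)=\|\Phi_i(UZZ'U^*)\|_2^2=\varphi_n\big(X'X\,UZZ'U^*\,XX'\,UZ'ZU^*\big).
\end{equation}

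\begin{theorem}\label{t:crit}
Assume {\rm(A1$'$)} and {\rm(A2)}. Then $\cX$ is asymptotically semicircular and free of $\cY$ if and only if, for all colors $i,j$ and all monomials $U$ in $\cY$,
\begin{equation}\label{e:crit}
\|\Phi_i(U)-\varphi(U)I\|_2\to0\qquad\text{and}\qquad\kappa_{ij}(U)\to0 .
\end{equation}
In that case the normalized trace of each monomial in $(\cX,\cY)$ also converges in probability to the corresponding free moment.
\end{theorem}

If freeness is required against every patterned partner, the criterion becomes a property of the link function alone. Put
\[
\alpha(L)=\max_{f,g}\frac1{n^2}\#\big\{(x,y):\ (f(x),g(y))\ne(x,y),\ L(f(x),g(y))=L(x,y)\big\},
\]
where $f$ and $g$ run over the permutations of $[n]$. We call $L$ \textit{rigid} if $\alpha(L)\to0$. This means that no rearrangement of rows and columns moves a positive fraction of the cells to other cells with the same label.

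\begin{theorem}\label{t:rigid}
Assume {\rm(A1)} and {\rm(A2)}.
\begin{enumerate}
\item[(i)] Suppose the links of all $h$ colors are rigid. Let $\cY$ be any jointly convergent family of independent patterned matrices which satisfy {\rm(A1)} and {\rm(A2)} and are independent of $\cX$. Then $\cX$ is asymptotically semicircular and free of $\cY$, and the normalized trace of every monomial converges almost surely.
\item[(ii)] Let $X$ have link $L$. There is a convergent Gaussian patterned matrix $Y$ with $\Delta\le2$, independent of $X$, such that
\[
\varphi_n\big((X^2-I)(Y^2-I)(X^2-I)(Y^2-I)\big)\ge\alpha(L)^2/36-o(1).
\]
In particular, if $L$ is not rigid, then $X$ and $Y$ are not asymptotically free.
\end{enumerate}
\end{theorem}

\begin{remark}
(i) For the Wigner link, a counted cell satisfies $y=f(x)$, so $\alpha\le1/n$. Together with the convergence proved in \cite{BHS}, this recovers \cite[Theorem 3.4]{BBGH}. Shifts show that the other four classical links are not rigid.

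(ii) Let $n\ge2$, choose a prime $p$ with $2n<p<4n$, and put
\[
L(x,y)=x^2+xy+y^2\pmod p .
\]
Then $\Delta\le2$ and $\alpha(L)=O(n^{-1/2})$. To see this, write $x'=f(x)$ and $y'=g(y)$. A counted cell with $x'=x$ has $x\equiv-y-y'$, so there are at most $n$ of these. If $x'\ne x$, then $(y,y')$ lies on the conic
\[
(2y+x)^2-(2y'+x')^2\equiv3(x'^2-x^2)\not\equiv0,
\]
which contains no line. The equations for two different rows differ by a nonconstant affine function of $(y,y')$. Hence two such rows share at most two counted columns. If column $y$ has $d_y$ counted cells in these rows, then $\sum_y\binom{d_y}2\le2\binom n2$, and so $\sum_yd_y=O(n^{3/2})$.

This matrix has fewer than $4n$ inputs. Some label occupies more than $n/4$ cells, so $v(X)\ge1/2$ and the condition of \cite{BBvH} fails.
\end{remark}

Next we allow arbitrary marginal limits. Suppose each $\cX^j$ converges jointly. A polynomial $b$ in $\cX^j$ is \textit{centered of color $j$} if $\varphi_n(b)\to0$. An \textit{alternating product} is a product $b_1\cdots b_m$, $m\ge2$, of centered polynomials in which cyclically neighbouring factors have different colors. A \textit{test product} is obtained from an alternating product by replacing all but at most four factors $b_r$ by their entrywise expectations $\E b_r$.

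A link is \textit{of diagonal type} if, for each monomial $q$ in its Gaussian copies, the off-diagonal part of $\E q$ tends to zero in $\|\cdot\|_2$.

\begin{theorem}\label{t:gen}
Assume {\rm(A1)} and {\rm(A2)}, and that each $\cX^j$ converges jointly.
\begin{enumerate}
\item[(i)] The families $\cX^1,\dots,\cX^h$ are asymptotically free if and only if $\varphi_n$ of every test product tends to zero.
\item[(ii)] If all links are of diagonal type, then pairwise asymptotic freeness of these families implies their asymptotic freeness. The five classical links are of diagonal type, and remain so after any simultaneous permutation of rows and columns.
\item[(iii)] The implication in {\rm(ii)} can fail for links which are not of diagonal type.
\end{enumerate}
\end{theorem}

For spectral distributions, (A1$'$) and (A2) can be dropped. Let $\Pi$ be the spectral projection of $\Sigma_1+\dots+\Sigma_h$ for $[0,2h]$. Let $\widetilde\kappa_{ij}$ be the value of $\kappa_{ij}(I)$ for the coefficients $\Pi A^j_a\Pi$.

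\begin{theorem}\label{t:weak}
Suppose $\tr\Sigma_j=1$ for all $j$, as is the case for arbitrary link functions, and that the squares of the inputs are uniformly integrable. The following are equivalent.
\begin{enumerate}
\item[(a)] For every self-adjoint polynomial, the spectral measure of its value at $\cX$ converges weakly in probability to the law of its value at a free standard semicircular family.
\item[(b)] $\|\Sigma_j-I\|_1\to0$ and $\widetilde\kappa_{ij}\to0$ for all $i,j$.
\end{enumerate}
\end{theorem}

\subsection{Sums of patterned random matrices}
Put $S=h^{-1/2}(X^1_1+\dots+X^h_1)$. Recall that the eighth moment of the standard semicircle law is $14$.

\begin{proposition}\label{p:eight}
Under {\rm(A1)} and {\rm(A2)} the following are equivalent.
\begin{enumerate}
\item[(a)] $\cX$ converges jointly to a free standard semicircular family.
\item[(b)] The spectral measure of $S$ converges almost surely to the standard semicircle law.
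\item[(c)] $\varphi_n(S^8)\to14$.
\end{enumerate}
For arbitrary link functions, the validity of {\rm(c)} with Gaussian inputs implies the equivalent conditions of Theorem \ref{t:weak}.
\end{proposition}

The degree eight cannot be lowered, and the degree of $U$ in \eqref{e:crit} cannot be bounded.

\begin{proposition}\label{p:sharp}
Along suitable sequences of dimensions, there are Gaussian patterned matrices with $\Delta=1$ having the following properties.
\begin{enumerate}
\item[(i)] All moments of degree at most seven in the copies of $X$ converge to those of a free standard semicircular family, but $\liminf\varphi_n(X^8)>14$.
\item[(ii)] For a prescribed $d$, the copies $\cX$ of $X$ converge to a free standard semicircular family, $Y$ is independent of $\cX$ and converges, and all mixed moments of degree at most $d$ converge to the values dictated by freeness. However, $\cX$ and $Y$ are not asymptotically free.
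\end{enumerate}
\end{proposition}

\section{Proofs}\label{s:proof}

\subsection{Two lemmas}
For $R>0$ put $V^R=V\mathbf 1_{[0,R]}(|V|)$. Then $\|V^R\|\le R$ and
\begin{equation}\label{e:trunc}
\|V-V^R\|_p\le R^{-1}\|V\|_{2p}^2 .
\end{equation}
So truncating some factors in a product of tame matrices changes $\varphi_n$ by $O(1/R)$, uniformly in $n$.

The first lemma is a universality statement of a familiar kind. Compare \cite{BBGH} for patterns and \cite{BvH} for the cumulant method.

\begin{lemma}\label{l:wick}
Under {\rm(A1$'$)} and {\rm(A2)}, each $X^j_t$ is tame. If also \eqref{e:lind} holds, and $U_1,\dots,U_k$ are tame and independent of the inputs, then
\[
\varphi_n\big(X^{j_1}_{t_1}U_1\cdots X^{j_k}_{t_k}U_k\big)=\sum_\pi T_\pi+o(1),
\]
where $\pi$ runs over the pairings joining only equal pairs $(j_r,t_r)$.
\end{lemma}

\begin{proof}
Apply the classical moment--cumulant formula to the inputs. The left side becomes a sum over partitions of $[k]$ without singletons, with $(j_r,t_r)$ constant on blocks. The term of a partition has the form \eqref{e:T}, with labels constant on blocks and an extra factor for each block. For a block of size $m$ with label $a$, this factor $c_a$ is the $m$-th cumulant of the corresponding input. It is bounded, and equals $1$ if $m=2$.

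For such a block take independent signs $\zeta^{(1)}_a,\dots,\zeta_a^{(m-1)}$, and put
\[
\zeta^{(m)}_a=c_a\zeta_a^{(1)}\cdots\zeta_a^{(m-1)},\qquad Z_s=\sum_a\zeta^{(s)}_aA_a .
\]
Then $\E\prod_s\zeta^{(s)}_{a_s}=c_{a_1}\mathbf 1\{a_1=\dots=a_m\}$, and each $Z_s$ is tame by \eqref{e:nck}. Doing this independently for all blocks writes the term as $\varphi_n$ of a product of tame matrices. Thus every term is bounded. Taking all $U_r=I$ proves the first assertion.

If some block has size $m\ge3$, the term equals $\varphi_n(Z_1V_1\cdots Z_mV_m)$, where the $V_s$ are tame and independent of the signs of that block. Truncate the $V_s$, average over these signs, and apply H\"older's inequality. The term is
\[
O(1/R)+O\Big(R^m\sum_a\tr|A_a|^m\Big).
\]
Since $\|A_a\|^2\le\|\Sigma\|$, the sum tends to zero by \eqref{e:lind}. Let $n\to\infty$ and then $R\to\infty$.
\end{proof}

In particular, under (A1) and (A2), replacing the inputs by Gaussians changes each mixed moment by $o(1)$.

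\begin{lemma}\label{l:cross}
Let $X$ and $Z$ be distinct copies of colors $i$ and $j$, and let $(U,V_1,V_2,V_3)$ be independent of $(X,Z)$. If $\|V_r\|\le R$ for $r=1,2,3$, then
\begin{equation}\label{e:cross}
|\varphi_n(XUZV_1XV_2ZV_3)|\le R^3(\tr\Sigma_i)^{1/2}(\tr\Sigma_j^2)^{1/4}\kappa_{ij}(U)^{1/4}.
\end{equation}
If instead {\rm(A1$'$)} holds, all six matrices are tame and $\kappa_{ij}(U)\to0$, then the left side tends to zero.
\end{lemma}

\begin{proof}
By conditioning, Jensen's inequality and scaling, we may take $U,V_r$ deterministic and $R=1$. Write $A_a=A^i_a$ and $B_b=A^j_b$. By cyclicity of the trace, the moment is
\[
T=\sum_a\tr\big(\Phi_j(V_3A_aU)\,V_1A_aV_2\big).
\]
Cauchy--Schwarz gives $T^2\le Q\tr\Sigma_i$, where
\begin{align*}
Q=\sum_a\|\Phi_j(V_3A_aU)\|_2^2
&=\sum_{a,b,c}\tr\big(B_bV_3A_aUB_b\,B_cU^*A_aV_3^*B_c\big)\\
&=\sum_{b,c}\tr\big(V_3^*B_cB_bV_3\,\Phi_i(UB_bB_cU^*)\big).
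\end{align*}
Since $\sum_{b,c}\|B_cB_b\|_2^2=\tr\Sigma_j^2$, a second application gives $Q^2\le\kappa_{ij}(U)\tr\Sigma_j^2$. This proves \eqref{e:cross}. The last assertion follows by truncating the $V_r$.
\end{proof}

\subsection{Proof of Theorem \ref{t:crit}}
Monomials in $\cY$ are tame, because $\varphi_n((U^*U)^p)$ converges for every $p$.

\textit{Necessity.} For distinct copies $X,X'$ of color $i$,
\[
\|\Phi_i(U)-\varphi(U)I\|_2^2=\varphi_n(XUXX'U^*X')-2\varphi(U)\varphi_n(XUX)+\varphi(U)^2 .
\]
By \eqref{e:free} the two moments tend to $\varphi(U)^2$ and $\varphi(U)$, so the left side tends to zero. The last moment in \eqref{e:kappa} admits only one pairing, and that pairing has a crossing. Hence $\kappa_{ij}(U)\to0$.

\textit{Sufficiency.} We first derive \eqref{e:lind}. Drop the color $j$ from the coefficients. In the positive semidefinite order $\Phi_j(A_b^2)\ge A_b^4$, so $\sum_b\tr A_b^8\le\kappa_{jj}(I)$. H\"older's inequality gives
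\[
\sum_b\tr|A_b|^3\le(\tr\Sigma_j)^{5/6}\kappa_{jj}(I)^{1/6}\to0 .
\]

By Lemma \ref{l:wick} and \eqref{e:free}, it remains to prove $T_\pi\to F_\pi$ for every pairing $\pi$ of $[k]$ and all monomials $U_1,\dots,U_k$ in $\cY$. We use induction on $k$. When no pairs remain, the assertion is the convergence of $\cY$. Choose a pair $\{r,s\}$ of $\pi$, with $r<s$ and $s-r$ minimal, and represent the pairs by fresh copies.

Suppose $s=r+1$. Then $T_\pi=\varphi_n(\Phi_{j_r}(U_r)M)$ with $M$ tame. By \eqref{e:crit} and Cauchy--Schwarz,
\[
T_\pi=\varphi(U_r)\varphi_n(M)+o(1).
\]
Here $\varphi_n(M)$ is the term obtained by deleting the pair and $U_r$, and merging the monomials on either side. The numbers $F_\pi$ obey the same recursion, since deleting this pair removes no crossing. The induction hypothesis applies.

Suppose $s>r+1$. By minimality, the partner of $r+1$ lies outside $[r,s]$. Thus the pairs of $r$ and $r+1$ cross, and a cyclic rotation gives
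\[
T_\pi=\varphi_n(XU_rZV_1XV_2ZV_3).
\]
The matrices $U_r,V_1,V_2,V_3$ are tame and independent of $(X,Z)$. By Lemma \ref{l:cross} and \eqref{e:crit}, $T_\pi\to0=F_\pi$.

Finally, let $q$ be a monomial in $(\cX,\cY)$, and adjoin the copies occurring in $q$ to $\cY$. The remaining copies are asymptotically semicircular and free of the enlarged family. The necessity part gives $\|\Phi_1(q)-\varphi(q)I\|_2\to0$. Since $\tr\Phi_1(q)=\tr(\Sigma_1q)$ and $\|\Sigma_1-I\|_2\to0$, we get $\E|\tr q-\varphi(q)|\to0$. \qed

\subsection{Proof of Theorem \ref{t:rigid}}
Write $\langle M,N\rangle=\tr(MN^*)$. A \textit{line sum} is a row sum or a column sum. Let $\Phi$ belong to a link $L$ with Property B, and put $\Phi^\circ(M)=\Phi(M)-\tr(M)I$. Then
\begin{equation}\label{e:kernel}
\Phi^\circ(M)(y,y')=\frac1n\sum_{x,x'}M(x,x')\,\mathbf 1\{(x,y)\ne(x',y'),\ L(x,y)=L(x',y')\}.
\end{equation}
With $P_f(x,x')=\mathbf 1\{x'=f(x)\}$, this shows that $\alpha(L)=\max_{f,g}\langle\Phi^\circ(P_f),P_g\rangle$. By the Birkhoff--von Neumann theorem, a nonnegative matrix with line sums at most one is dominated entrywise by a convex combination of permutation matrices. The kernel in \eqref{e:kernel} is nonnegative. Therefore
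\begin{equation}\label{e:birk}
\langle\Phi^\circ(M),N\rangle\le\alpha(L)KK'
\end{equation}
whenever $M$ and $N$ have nonnegative entries and line sums at most $K$ and $K'$.

\begin{lemma}\label{l:rigid}
Let $M$ be a fixed monomial in independent matrices satisfying {\rm(A1)} and {\rm(A2)}. Then $\|\Phi^\circ(M)\|_2^2\le C\alpha(L)$, with $C$ independent of $n$.
\end{lemma}

\begin{proof}
Let $k$ be the degree of $M$, and let $\Delta$ serve for all links involved. Expand $M=n^{-k/2}\sum_\gamma\xi_\gamma E_\gamma$ over paths $\gamma\in[n]^{k+1}$. Here $\xi_\gamma$ is the product of the inputs along $\gamma$, and $E_\gamma$ is the matrix unit at $(\gamma_0,\gamma_k)$. Then
\[
\|\Phi^\circ(M)\|_2^2=n^{-k}\sum_{\gamma,\gamma'}\E[\xi_\gamma\xi_{\gamma'}]\,\langle\Phi^\circ(E_\gamma),\Phi^\circ(E_{\gamma'})\rangle .
\]
The inner products are nonnegative and the expectations are bounded. Classify $(\gamma,\gamma')$ by the partition of its $2k$ steps according to the input used. Partitions with a singleton contribute zero. Fix any other partition. Let $u'$ of its blocks meet $\gamma'$, and let $u$ be the number of remaining blocks, so that $u+u'\le k$.

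When a path is built step by step, there are at most $\Delta$ choices at a step whose label is already known, and at most $n$ otherwise. Hence there are at most $\Delta^kn^{u'+1}$ choices of $\gamma'$. Given $\gamma'$ and either endpoint of $\gamma$, there are at most $\Delta^kn^u$ choices of $\gamma$. So, for fixed $\gamma'$, the matrix $\sum_\gamma E_\gamma$ has line sums at most $\Delta^kn^u$. By \eqref{e:kernel}, the line sums of $\Phi^\circ(E_{\gamma'})$ are at most $\Delta/n$. By \eqref{e:birk}, this partition contributes at most a constant times
\[
n^{-k}\cdot\Delta^kn^{u'+1}\cdot\alpha(L)\,\Delta^kn^u\,\frac\Delta n\le\Delta^{2k+1}\alpha(L).\qedhere
\]
\end{proof}

\noindent(i) Lemma \ref{l:rigid} and \eqref{e:conc} give $\|\Phi_i(M)-\varphi_n(M)I\|_2\to0$ for every monomial $M$ in $(\cX,\cY)$. Taking $M=U$ gives the first condition in \eqref{e:crit}. Taking $M=UZZ'U^*$, for which $\varphi_n(M)=0$, gives the second by \eqref{e:kappa}. Now apply Theorem \ref{t:crit}. Almost sure convergence follows from \eqref{e:conc} and the Borel--Cantelli lemma.

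\medskip\noindent(ii) Take $f,g$ attaining $\alpha=\alpha(L)$. As $L$ is symmetric, we may assume that at least half of the counted cells have $f(x)\ne x$. The edges $\{x,f(x)\}$ with $f(x)\ne x$ form a graph of maximum degree two, which is a union of three matchings. One of these accounts for at least $\alpha n^2/6$ cells. Extend it to a matching which misses at most one point of $[n]$, and let $P$ be its adjacency matrix. Then
\[
\|\Phi(P)\|_2\ge\langle\Phi(P),P_g\rangle\ge\alpha/6 .
\]

Let $\bar x$ be the set consisting of $x$ and its partner, if any. Let $Y$ be Gaussian with link $(x,y)\mapsto\{\bar x,\bar y\}$. Then $\Delta\le2$ and $\E Y^2=I+P$. Moreover, $Y$ is orthogonally equivalent to $n^{-1/2}DWD\oplus0$. Here $W$ is an unscaled Wigner matrix of order $\lceil n/2\rceil$, and $D$ is diagonal with entries $\sqrt2$, except for at most one entry $1$. So the moments of $Y$ converge.

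By Lemma \ref{l:wick} we may take $X$ Gaussian. Wick's formula gives
\[
\E[(X^2-I)\otimes(X^2-I)]=(\Sigma-I)\otimes(\Sigma-I)+\sum_{a,b}A_aA_b\otimes(A_aA_b+A_bA_a),
\]
and every term on the right has nonnegative entries. The same holds for $Y$. Keep only $\sum A_aA_b\otimes A_bA_a$ for $X$, and only $P\otimes P$ for $Y$. The moment in question is then at least
\[
\sum_{a,b}\tr(A_aA_bPA_bA_aP)=\|\Phi(P)\|_2^2\ge\alpha^2/36 .
\]
Since $\varphi_n(X^2)=\varphi_n(Y^2)=1$, asymptotic freeness would force it to tend to zero. \qed

\subsection{Proof of Theorem \ref{t:gen}}
Asymptotic freeness is equivalent to $\varphi_n\to0$ on all alternating products. Indeed, if only the first and last factors of a product violate the color condition, we merge them by cyclicity, center the result, and use induction on the length.

Replacing a factor by its expectation has the same effect on $\varphi_n$ as evaluating that factor on its own fresh copies. Thus each test product has the same value as an alternating product. This proves necessity in (i). With Lemma \ref{l:wick}, it also allows us to assume that all inputs are Gaussian.

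\medskip\noindent(i) In an alternating product write $b_r=\E b_r+(b_r-\E b_r)$ and expand. The purely deterministic term is a test product. The other terms are linear combinations of
\[
\varphi_n\big((q_1-\E q_1)D_1\cdots(q_l-\E q_l)D_l\big).
\]
Here each $q_r$ is a monomial of one color, and $D_r$ is the possibly empty product of the expectations lying between two random factors. By Wick's formula and inclusion--exclusion, this is the sum of the $T_\pi$ in which every $q_r$ has a letter paired outside $q_r$.

Fix such a $\pi$. Among pairs joining two different monomials $q_r,q_s$, with $r<s$, choose one with $s-r$ minimal. Let $i$ and $j$ be the colors of $q_r$ and $q_{r+1}$, put $D=D_r$, and represent the pairs by fresh copies.

If $s=r+1$, then $T_\pi=\varphi_n(\Phi_i(U)M)$. Here $M$ is tame and $U=U_1DU_2$, with $U_1,U_2$ monomials of color $i$. Using two further copies $X,X'$,
\begin{equation}\label{e:two}
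\|\Phi_i(U)\|_2^2=\varphi_n(pDqD^*),\qquad p=U_1^*X'XU_1,\quad q=U_2XX'U_2^* .
\end{equation}

If $s>r+1$, some letter of $q_{r+1}$ is paired into another monomial $q_u$. Minimality forces $u<r$ or $u>s$, so this pair crosses the chosen one. Hence $T_\pi$ has the form in Lemma \ref{l:cross} with $U=U_1DU_2$, where $U_1$ has color $i$ and $U_2$ has color $j$. By \eqref{e:kappa},
\begin{equation}\label{e:four}
\kappa_{ij}(U)=\varphi_n(pDqD^*p^*Dq^*D^*),\qquad p=U_1^*X'XU_1,\quad q=U_2ZZ'U_2^* .
\end{equation}

In both cases $\E p=\E q=0$. The colors in $pDq$ are those of a consecutive stretch of the original product. So the products in \eqref{e:two} and \eqref{e:four} are test products. Cauchy--Schwarz in the first case, and Lemma \ref{l:cross} in the second, give $T_\pi\to0$.

\medskip\noindent(ii) The path count in Lemma \ref{l:rigid} shows that the expectation of a Gaussian monomial has nonnegative entries and bounded line sums. Hence each $\E b$ has bounded norm. By hypothesis it may be replaced by its diagonal part in any tame product, at a cost $o(1)$.

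Let $b,b'$ be centered of different colors, and put $d=\E b$ and $e=\E b'$. Pairwise freeness, applied to fresh copies, gives
\[
\tr(ded^*e^*)\to0,\qquad \tr(dd^*ee^*)\to\lim\|d\|_2^2\cdot\lim\|e\|_2^2 .
\]
Diagonal matrices commute, so the two traces differ by $o(1)$. Thus $\|d\|_2\to0$ or $\|e\|_2\to0$. After renumbering, $\|\E b\|_2\to0$ for every centered $b$ whose color is not $1$.

We check the test products that were used in (i). A purely deterministic one contains a color other than $1$, so it is negligible. For the same reason \eqref{e:two} and \eqref{e:four} tend to zero unless $D$ is empty or is a single factor of color $1$. Products with only two colors are negligible by pairwise freeness. There remains \eqref{e:four} with $i\ne j$ and with $D$ bounded and diagonal. Since $p$ and $q$ are monomials in Gaussian patterned matrices, products of their entries have nonnegative expectations. Expanding the trace gives
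\[
|\varphi_n(pDqD^*p^*Dq^*D^*)|\le\|D\|^4\varphi_n(pqp^*q^*),
\]
and the right side tends to zero by pairwise freeness.

Now consider the classical links. The entry $\E q(x,y)$ is a finite sum, over pairings, of $n^{-k/2}$ times the number of paths $\gamma$ from $x$ to $y$ whose paired steps have equal labels. For the Wigner link each edge is used an even number of times, so $x=y$. For the other four, a pair $r<s$ imposes either
\[
\gamma_s-\gamma_{s-1}=\pm(\gamma_r-\gamma_{r-1})\quad\text{or}\quad\gamma_s+\gamma_{s-1}=\gamma_r+\gamma_{r-1},
\]
up to adding $0$ or $\pm n$. Fix these finitely many choices. Then $\gamma_k$ is a fixed integer combination of $n$, $\gamma_0$ and $k/2$ further free vertices, and the coefficients of the vertices sum to one. If one of the further vertices has a nonzero coefficient, the contribution to each entry is $O(1/n)$. This is negligible in $\|\cdot\|_2$. Otherwise $\gamma_k\equiv\gamma_0\pmod n$, so $x=y$. Conjugation by a permutation matrix clearly preserves diagonal type.

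\medskip\noindent(iii) Let $n$ be even. For $j=1,2,3$ let $P_j$ be the matrix of the matching $x\leftrightarrow2j-1-x$ on $\mathbb Z_n$. Let color $j$ be the matrix $Y$ built from $P_j$ in the proof of Theorem \ref{t:rigid}(ii). Then $P_j=\E[(X^j_1)^2-I]$. As $P_1P_2P_3$ is a reflection, the test product $(P_1P_2P_3)^2$ has normalized trace one. So the three families are not asymptotically free.

A nonempty word which alternates between $P_i$ and $P_j$, $i\ne j$, is a reflection without fixed points or a translation by a fixed nonzero integer. Hence $P_i$ and $P_j$ are asymptotically free. We can realize $X^j_t$ as $\frac12(I+P_j)W^j_t(I+P_j)$, with independent scaled Gaussian Wigner matrices $W^j_t$, up to an error on the $2\times2$ diagonal blocks. This error tends to zero in every $\|\cdot\|_p$. The $W^j_t$ are asymptotically free of each other and of $\{P_i,P_j\}$ \cite[Theorem 5.4.5]{AGZ}. So any two of the families are asymptotically free. \qed

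\subsection{Proof of Theorem \ref{t:weak}}
We begin with a standard approximation. Let $p$ be a self-adjoint polynomial. Suppose two tuples $M,M'$ of symmetric matrices are bounded in $\|\cdot\|_2$ and differ by at most $\varepsilon\le1$ in that norm. By Chebyshev's inequality, changes of expected rank $O(n/R^2)$ make $\|M\|\le R$ and $\|M-M'\|\le R\varepsilon$ in every coordinate. By the rank and Weyl inequalities, the expected L\'evy distance between the spectral measures of $p(M)$ and $p(M')$ is
\begin{equation}\label{e:levy}
O(R^{-2}+\varepsilon R^{\deg p})\qquad(R\ge1).
\end{equation}

Let $\xi^{(K)}$ be the standardization of $\xi\mathbf 1\{|\xi|\le K\}$, and let $X^{(K)}$ be the matrix with these inputs. By uniform integrability, $\varepsilon_K^2=\sup\E(\xi-\xi^{(K)})^2\to0$ as $K\to\infty$. Also $\|X-X^{(K)}\|_2\le\varepsilon_K$.

Write $\widetilde X=\Pi X\Pi$. Suppose for the moment that $\|\Sigma_j-I\|_1\to0$ for all $j$. Then $\tr(I-\Pi)\to0$, so compression by $\Pi$ is a change of rank $o(n)$. The compressed variance $\widetilde\Sigma_j=\Pi\Phi_j(\Pi)\Pi$ lies between $0$ and $2hI$. Moreover,
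\[
\|\Sigma_j-\Phi_j(\Pi)\|_1=\tr(\Sigma_j(I-\Pi))\le\tr(I-\Pi)+\|\Sigma_j-I\|_1\to0 .
\]
Thus $\widetilde\Sigma_j-I\to0$ in $\|\cdot\|_1$, and by boundedness also in $\|\cdot\|_2$.

\medskip\noindent(b)$\Rightarrow$(a). For fixed large $K$, Theorem \ref{t:crit} applies to the matrices $\widetilde X^{(K)}$ with $\cY$ empty. The method of moments gives (a) for these matrices, and the rank inequality gives it for the $X^{(K)}$. Let $K\to\infty$ and then $R\to\infty$ in \eqref{e:levy}.

\medskip\noindent(a)$\Rightarrow$(b). The matrix $N=m^{-1}\sum_{t\le m}(X^j_t)^2$ is positive semidefinite, with $\E N=\Sigma_j$ and $\varphi_n(N)=1$. Hence
\[
\|\Sigma_j-I\|_1\le\|N-I\|_1=2\varphi_n((I-N)_+).
\]
By (a), the right side tends to $\varphi(|m^{-1}\sum_{t\le m}s_t^2-1|)\le m^{-1/2}$. As $m$ is arbitrary, $\|\Sigma_j-I\|_1\to0$.

Let $p$ be the self-adjoint part of the word $(x'xzz')(xx'z'z)$, so that $\widetilde\kappa_{ij}=\varphi_n(p(\widetilde X))$. For independent symmetric matrices,
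$\|N_1N_2N_3N_4\|_2^2\le\prod_r\|\E N_r^2\|$.
We also have $\E(\widetilde X-\widetilde X^{(K)})^2\le2h\varepsilon_K^2I$. Telescoping within each half of the word therefore gives
\[
\|p(\widetilde X)-p(\widetilde X^{(K)})\|_1\le C\varepsilon_K .
\]
For fixed $K$ the matrix $p(\widetilde X^{(K)})$ is tame. Lidskii's inequality now yields
\[
\varphi_n\big((|p(\widetilde X)|-R)_+\big)\le C\varepsilon_K+C_K/R .
\]
So the expected spectral measures of $p(\widetilde X)$ are uniformly integrable. By (a) and the rank inequality they converge to the free law of $p$, which has mean zero by \eqref{e:free}. Hence $\widetilde\kappa_{ij}\to0$. \qed

\subsection{Proof of Proposition \ref{p:eight}}
The implication (a)$\Rightarrow$(b) follows from \eqref{e:conc} and the method of moments. Since $S$ is tame, (b) implies (c).

Assume (c). By Lemma \ref{l:wick}, $\varphi_n(S^8)=h^{-4}\sum T_\pi+o(1)$. The sum is over the pairings of $[8]$ and the colorings of their four pairs, with all $U_r=I$. Every term is nonnegative. Each of the $14h^4$ noncrossing terms is at least one: delete neighbouring pairs successively, and use that $\Sigma_j\ge I$ entrywise. Therefore each noncrossing term tends to one and each crossing term tends to zero. In particular,
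\[
\kappa_{ij}(I)\to0\qquad\text{and}\qquad\tr\Sigma_j^4\to1 .
\]
It follows that $\|\Sigma_j-I\|_2^2=\tr\Sigma_j^2-1\le(\tr\Sigma_j^4)^{1/2}-1\to0$. Theorem \ref{t:crit} gives (a).

For arbitrary links and Gaussian inputs the expansion is exact. So the same limits hold, and by positivity the norms $\|X^j_t\|_8$ are bounded. Hence $\|X-\widetilde X\|_4\le2\|X\|_8\|I-\Pi\|_8\to0$. Write
\[
\widetilde\kappa_{ij}=\varphi_n(\widetilde X\widetilde ZV_1\widetilde XV_2\widetilde ZV_3),\qquad V_1=\widetilde Z',\quad V_2=\widetilde X'\widetilde Z',\quad V_3=\widetilde X' .
\]
All these matrices are tame. Truncate the $V_r$ at $R$, replace $\widetilde X,\widetilde Z$ by $X,Z$, and apply \eqref{e:cross}. This gives $\limsup\widetilde\kappa_{ij}=O(1/R)$ for every $R$, which proves condition (b) of Theorem \ref{t:weak}. \qed

\subsection{Proof of Proposition \ref{p:sharp}}
\noindent(i) We use random convolution operators on a non-abelian group; see Adamczak \cite{A} for their spectra. Let $G$ be the symmetric group on $m$ letters and $n=3|G|$. Split $[n]$ into three copies $J_0,J_1,J_2$ of $G$. Give $(x,y)\in J_0\times J_1$ the label $(\ell,yx^{-1})$, and $(x,y)\in J_0\times J_2$ the label $(r,x^{-1}y)$. Extend symmetrically, and give each remaining unordered pair its own label, said to be of type $w$. Then $\Delta=1$, and so $\Sigma=I$.

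Regard the types $\ell,r,w$ as colors, and write $\kappa_{st}=\kappa_{st}(I)$. By \eqref{e:kappa}, $\kappa_{st}=\kappa_{ts}$. For uniformly chosen labels $a,a'$ of type $\ell$, the matrix $nA_{a'}A_a$ acts on each of $J_0,J_1$ as a uniform left translation, and vanishes on $J_2$. Type $r$ gives right translations on $J_0,J_2$ in the same way. The word \eqref{e:kappa} is the commutator of two such translations. Hence
\[
\kappa_{\ell r}=3^{-5},\qquad\kappa_{\ell\ell}=\kappa_{rr}=2\cdot3^{-5}c(G),
\]
where $c(G)$ is the probability that two uniform elements commute. It equals the number of conjugacy classes divided by $|G|$, so $c(G)\le2^m/m!\to0$.

For $b,c$ of type $w$, the product $A_bA_c$ is nonzero for $O(n^3)$ pairs. It has at most two nonzero entries, each equal to $1/n$. So $\Phi_s(A_bA_c)$ has $O(n)$ nonzero entries of size $O(n^{-2})$. Thus $\kappa_{sw}=O(1/n)$ for every type $s$.

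Return to the single color $X$. Since $\Sigma=I$, cyclically neighbouring pairs can be deleted without changing $T_\pi$. Noncrossing pairings therefore give $1$. A crossing pairing with at most three pairs reduces, up to rotation, to one of
\[
abab,\qquad abacbc,\qquad abcabc .
\]
Split its term according to the types of the labels. By Lemma \ref{l:cross}, a part tends to zero unless any two neighbouring letters from crossing pairs have the types $\ell$ and $r$. This is impossible for $abcabc$. The other two words then begin with the types $\ell r\ell$ or $r\ell r$. Such a product is zero, because the middle step has an endpoint in a block which the outer type does not touch.

Thus all moments of degree at most seven have their free limits. On the other hand, $\varphi_n(X^8)\ge14+\kappa_{\ell r}=14+3^{-5}$.

\medskip\noindent(ii) Fix $m\ge2$ with $2m>d$. Let $n=(2m+1)N$, and split $[n]$ into copies $J_0,\dots,J_{2m}$ of $\mathbb Z_N$. Let $X$ be a Wigner matrix, except that its diagonal block on $J_{2m}$ repeats the one on $J_0$. For $Y$ and $1\le i\le m$, use the label $(i,y-x)$ on $J_{i-1}\times J_i$, and the label $(i,x-y)$ on $J_{m+i-1}\times J_{m+i}$. Extend symmetrically, and use Wigner labels elsewhere. Both links have $\Delta=1$. Pass to a subsequence along which all moments of $Y$ converge.

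Let $Q$ have the identity in block $(0,2m)$ and zeros elsewhere. Listing the cells with a given label of $X$ in \eqref{e:kernel} gives
\begin{equation}\label{e:Q}
\big\|\Phi(M)-\tr(M)I-\langle M,Q\rangle Q-\langle M,Q^*\rangle Q^*\big\|_2\le2\|M\|_2/n .
\end{equation}
If $M$ is a monomial, the three scalar coefficients have variance $O(1/n)$. This follows from the Gaussian Poincar\'e inequality. Indeed, the matrices $A_a$ of one link are orthogonal with $\tr A_a^2\le1/n$, so $\sum_a\E|\tr(A_aV)|^2\le\|V\|_2^2/n$ for every $V$.

A path contributing to $\E\langle Y^k,Q\rangle$ runs from $J_0$ to $J_{2m}$ and uses each Wigner edge an even number of times. For each $1\le i\le2m$, it crosses the boundary of $J_0\cup\dots\cup J_{i-1}$ an odd number of times. So it must use an edge between $J_{i-1}$ and $J_i$. Hence $\E\langle Y^k,Q\rangle=0$ for $k<2m$.

By \eqref{e:Q}, the first condition of \eqref{e:crit} holds for $U=Y^k$ with $k<2m$. The second holds too, because $\E[UZZ'U^*]=0$. For a moment of degree less than $2m$, the induction proving Theorem \ref{t:crit} uses only these $U$. So all such moments have their free limits. The case $U=I$ shows that $\cX$ converges to a free standard semicircular family.

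Finally, consider the paths through $J_0,J_1,\dots,J_{2m}$ with increments $a_1,\dots,a_m$, followed by $-a_1,\dots,-a_m$. They give
\[
\E\langle Y^{2m},Q\rangle\ge(N/n)^{m+1}=(2m+1)^{-m-1}.
\]
By \eqref{e:Q}, the first condition of \eqref{e:crit} fails for $U=Y^{2m}$. Hence $\cX$ and $Y$ are not asymptotically free. \qed

\end{document}
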